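# A short proof that #nFBDD admits an FPRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meel and de Colnet proved that the number of models of a non-deterministic read-once branching program (nFBDD) can be approximated in randomized polynomial time. We give a much shorter proof. A two-step resampling rule, applied to the unmodified program, gives an unbiased estimator. One counting lemma and one induction bound its variance. For a program with $m$ edges, the resulting scheme uses $O(m^3\varepsilon^{-2}\log\delta^{-1})$ arithmetic operations, which improves the known bounds. The argument also extends to DNNF circuits.

## 1. Introduction

An *nFBDD* $B$ is a directed acyclic multigraph with one source $r$ and two sinks, $\top$ and $\bot$. Every non-sink node is of one of two kinds.

- A *decision node* tests a variable. Its two outgoing edges are labelled by the two literals of that variable.
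- A *guess node* has any number of outgoing edges, all unlabelled.

No path tests a variable twice. An assignment is a *model* of $B$ if it satisfies all labels on some path from $r$ to $\top$.

Let $N$ be the number of models, $m=|B|$ the number of edges, $n\le m$ the number of variables occurring in $B$, and $d\le m$ the length of a longest path. We take $0<\varepsilon\le1$ and $0<\delta\le 1/2$, since larger values only weaken the guarantee.

**Theorem 1.** *There is a randomized algorithm that, given an nFBDD $B$ and $\varepsilon,\delta$, returns a number $\mathsf{est}$ with*
$$\Pr\big[(1-\varepsilon)N\le \mathsf{est}\le(1+\varepsilon)N\big]\ge1-\delta .$$
*In the worst case it performs $O(dm^2\varepsilon^{-2}\log\delta^{-1})$ arithmetic operations. Its bit complexity, using only fair coins, is larger by a factor of at most $m\cdot\mathrm{polylog}(m/\varepsilon)$.*

### Previous results

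Gore, Jerrum, Kannan, Sweedyk and Mahaney [6] gave a quasi-polynomial scheme that covers nFBDDs. Arenas, Croquevielle, Jayaram and Riveros [5] gave a fully polynomial randomized approximation scheme (FPRAS) for non-deterministic automata, and hence for programs with a fixed variable order.

The first FPRAS for general nFBDDs is due to Meel and de Colnet [1]. Their 2024 preprint proves the time bound $O(n^{11}m^{10}\varepsilon^{-4}\log\delta^{-1})$. This was later lowered to $O(n^5m^6\varepsilon^{-4}\log\delta^{-1})$; see the conference version and the discussion in [3, §1].

They extended their method to DNNF circuits using depth reduction [2], and made it faster for automata [3]. With Mathur, they adapted it to symbolic automata, with an analysis that conditions on the sampling history [4]. To my knowledge, [1] and [2] contain the only earlier proofs that cover all nFBDDs.

### What is new

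Theorem 1 gives the guarantee of the main theorem of [1] with a different algorithm, a smaller running time and a simpler proof.

The algorithm of [1] samples the models of each node at a rate equal to the reciprocal of an estimated count. Its proof shows that all these estimates are accurate simultaneously, although they depend on the very samples they control. This takes:

- a layered normal form for the program;
- a median of means at every guess node, and rounding of the estimates;
- a coupling with an auxiliary process indexed by all possible histories of estimates;
- an induction on pairwise inclusion probabilities in that process, and a union bound over histories;
- a separate argument that the sample sets stay small.

We fix the *number* of samples and put the estimated count into their *weights*. Each sampling step then adds an error of mean zero, however inaccurate the earlier estimates are. Errors from different steps are therefore uncorrelated, and the variance can be bounded directly. None of the items above is needed.

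Sections 2–5 contain the whole proof. The only outside results used are the inequalities of Markov, Chebyshev and Hoeffding. Section 6 treats DNNF circuits and is not needed for Theorem 1.

### Borrowed ideas

Charging an element of a union to the first set that contains it is due to Karp and Luby [7]. Our canonical paths are the derivation paths of [1]. Lemma 2 adapts the counting lemma of that paper, and we prove it in full. Reusing the children's samples is also an idea of [1]. Weighted resampling, and the decomposition of its error into martingale differences, are standard in sequential Monte Carlo [8, 9].

## 2. Canonical paths

Unless stated otherwise, assignments are to all $n$ variables. For a node $u$ we use the following notation.

- $M_u\subseteq\{0,1\}^n$ is the set of assignments that satisfy all labels on some path from $u$ to $\top$, and $N_u=|M_u|$. Thus $N_r=N$ and $N_\top=2^n$.
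- $X_u$ is the set of variables tested at $u$ or below it.
- The *$u$-cell* $[x]_u$ is the set of assignments that agree with $x$ on $X_u$. Every $u$-cell has size $c_u=2^{n-|X_u|}$, and $M_u$ is a union of $u$-cells.

We write $e=(u,v)$ for an edge from $u$ to $v$. Parallel edges are treated as distinct.

Order the edges leaving each node. For $u\ne\top$ and $x\in M_u$, the *canonical edge of $x$ at $u$* is the first edge $(u,v)$ such that $x\in M_v$ and $x$ satisfies the label of the edge, if it has one. This edge depends only on $[x]_u$. An assignment outside $M_u$ has no canonical edge at $u$.

For $x\in M_q$, following canonical edges from $q$ gives the *canonical path* $P_q(x)$, which ends at $\top$.

The read-once property is used only in the next lemma.

**Lemma 2.** *Let $q$ be a node, $e=(u,v)$ an edge with $N_v>0$, and $C$ a $u$-cell. Then the set $A=\{y\in C\cap M_q: e\in P_q(y)\}$ has size at most $2c_uN_q/N_v$.*

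*Proof.* For $y\in A$, the labels of $P_q(y)$ between $q$ and $u$ involve no variable of $X_u$. So if we overwrite $y$ on $X_u$ with any of the $N_u/c_u$ settings of $X_u$ that $u$ accepts, we obtain an element of $M_q$. Distinct members of $A$ differ outside $X_u$, so all the results are distinct. Hence $|A|\,N_u/c_u\le N_q$.

The label of $e$, if any, involves no variable of $X_v$. So at least half of $M_v$ satisfies it, and $N_u\ge N_v/2$. ∎

## 3. The estimator

Fix a positive integer $s$. Each node $u$ gets a list $L_u$ of weighted assignments, with repetitions allowed. Let $Z_u$ denote the total weight of $L_u$.

> The list $L_\top$ holds one arbitrary assignment, with weight $2^n$. All other lists start empty.
>
> Visit the nodes $u$, children before parents. For each edge $e=(u,v)$ with $Z_v>0$, do the following $s$ times independently.
>
> 1. **Draw.** Choose an entry of $L_v$ with probability proportional to its weight. Let $y$ be a copy of it in which the variables outside $X_v$ are set to fresh random bits.
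> 2. **Filter.** If $e$ is the canonical edge of $y$ at $u$, append $y$ to $L_u$ with weight $Z_v/s$.
>
> Output $Z_r$.

## 4. Mean and variance

**Proposition 3.** $\ \mathbb E[Z_r]=N$ *and* $\ \mathbb E[Z_r^2]\le(1+2/s)^d\,N^2$.

*Proof.* Spread the weight of each entry of $L_u$ evenly over its $u$-cell. That is, define
$$F_u(x)=\frac{\text{total weight of the entries of }L_u\text{ that lie in }[x]_u}{c_u}.$$
Then $F_\top\equiv1$, the function $F_u$ vanishes outside $M_u$, and $Z_u=\sum_{x\in M_u}F_u(x)$. A draw for an edge $(u,v)$ equals $y$ with probability $F_v(y)/Z_v$.

**The error made on one edge.** Let $e=(u,v)$. Write $\mathbb E_e$ for expectation conditioned on everything that happens before $e$ is processed. Let $K_e(x)$ be the number of draws for $e$ that land in $[x]_u$, whether or not they are kept. Define
$$\Delta_e(x)=\frac{Z_v}{s\,c_u}K_e(x)-F_v(x).$$
We claim that
$$\mathbb E_e[\Delta_e(x)]=0,\qquad
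\mathbb E_e[\Delta_e(x)\Delta_e(y)]\le\frac{F_v(x)Z_v}{s\,c_u}\,\mathbf 1\{y\in[x]_u\}. \tag{1}$$

If $Z_v=0$, then $\Delta_e\equiv0$ and there is nothing to prove. Otherwise, note that $F_v$ is constant on $[x]_u$, because $X_v\subseteq X_u$. So $K_e(x)$ is conditionally binomial with parameters $s$ and $p=c_uF_v(x)/Z_v$, and
$$\Delta_e(x)=\frac{Z_v}{s\,c_u}\big(K_e(x)-sp\big).$$
This binomial has mean $sp$ and variance at most $sp$. The counts of two different cells, with probabilities $p$ and $p'$, have covariance $-spp'\le0$. This proves (1).

If $e'$ is processed before $e$, then $\Delta_{e'}$ is fixed under $\mathbb E_e$. So the first part of (1) also gives
$$\mathbb E[\Delta_e(x)\Delta_{e'}(y)]=0\qquad\text{for all }x,y\text{ and all }e\ne e'. \tag{2}$$

**Errors add along canonical paths.** Suppose $e=(u,v)$ is the canonical edge of $x$ at $u$. Then the entries of $L_u$ in $[x]_u$ are exactly the $K_e(x)$ draws for $e$ that land there. Hence $F_u(x)=F_v(x)+\Delta_e(x)$. Iterating down to $\top$ gives
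$$F_q(x)=1+\sum_{e\in P_q(x)}\Delta_e(x)\qquad\text{for every node }q\text{ and every }x\in M_q. \tag{3}$$
In particular $\mathbb E[F_r(x)]=1$ for $x\in M_r$, and so $\mathbb E[Z_r]=N$.

**The second moment.** We show by induction on the length $\ell$ of $P_q(x)$ that
$$\mathbb E[F_q(x)Z_q]\le(1+2/s)^{\ell}N_q\qquad\text{for }x\in M_q. \tag{4}$$
Write $Z_q=\sum_{y\in M_q}F_q(y)$ and expand both factors by (3). Then
$$
\begin{aligned}
\mathbb E[F_q(x)Z_q]
&=N_q+\sum_{e\in P_q(x)}\ \sum_{y\in M_q:\ e\in P_q(y)}\mathbb E[\Delta_e(x)\Delta_e(y)]
&&\text{by (1) and (2)}\\
&\le N_q+\sum_{(u,v)\in P_q(x)}\frac{2c_uN_q}{N_v}\cdot\frac{\mathbb E[F_v(x)Z_v]}{s\,c_u}
&&\text{by (1) and Lemma 2}\\
&\le N_q+\frac{2N_q}{s}\sum_{j=0}^{\ell-1}(1+2/s)^j
&&\text{by induction}\\
&=(1+2/s)^\ell N_q .
\end{aligned}
$$
The induction hypothesis applies because the paths $P_v(x)$ are the suffixes of $P_q(x)$ of lengths $0,\dots,\ell-1$. For $\ell=0$ the sums are empty.

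Summing (4) over $x\in M_r$, with $q=r$ and $\ell\le d$, gives the bound on $\mathbb E[Z_r^2]$. ∎

## 5. Proof of Theorem 1

**Accuracy.** Take $s=\lceil32d/\varepsilon^2\rceil$. If $N=0$, then $Z_r=0$ always. Otherwise Proposition 3 gives
$$\operatorname{Var}(Z_r)/N^2\le e^{\varepsilon^2/16}-1\le\varepsilon^2/8 .$$
By Chebyshev's inequality, $\Pr[\,|Z_r-N|>\varepsilon N\,]\le1/8$.

**Operations.** The sets $X_u$ are computed in $O(nm)$ operations. A run makes at most $ms$ draws.

Entries of $L_v$ that arrived through the same edge have equal weight. So a draw chooses one of at most $m$ groups in proportion to its total weight, then a uniform member of that group, then at most $n$ random bits. The filter evaluates all nodes of $B$ on $y$ in one bottom-up pass. Both steps take $O(m)$ operations, so a run takes $O(m^2s)=O(dm^2\varepsilon^{-2})$ operations.

**Bits and coins.** Every weight is an integer multiple of $s^{-d}$. Since $Z_u\le\sum_{(u,v)}Z_v$ at each non-sink $u$, the number $Z_u$ is at most $2^n$ times the number of paths from $u$ to $\top$. Hence $Z_u\le2^{n+m}$.

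After scaling by $s^d$, all numbers are therefore integers of $O(m\log s)$ bits. We only add, subtract and compare them, and multiply or divide them by integers at most $s$. Each operation costs $m\cdot\mathrm{polylog}(m/\varepsilon)$ bit operations.

A run needs at most $2ms$ uniform integers from given ranges. Generate each from fair coins by rejection, which takes at most two attempts in expectation. Stop the run and output $0$ if it needs more than $32ms$ attempts in total. By Markov's inequality this has probability at most $1/8$. The time bound for a run now holds in the worst case, and a run fails with probability at most $1/4$.

**Confidence.** Return a median of $k=\lceil8\ln(1/\delta)\rceil$ independent runs. It is inaccurate only if at least half of the runs fail. By Hoeffding's inequality this has probability at most $e^{-k/8}\le\delta$. ∎

## 6. Extension to DNNF circuits

A *DNNF circuit* has literals at its leaves, $\vee$-nodes of any positive fan-in, and binary $\wedge$-nodes whose children $a,b$ satisfy $X_a\cap X_b=\emptyset$. Constants and wider $\wedge$-nodes can be removed in linear time. Here $X_u$ is the set of variables in the subcircuit of $u$, and $M_u$ is the set of assignments that satisfy $u$. The output node is $r$. Cells, and canonical edges at $\vee$-nodes, are defined as before. Every $X_u$ is nonempty, so nodes with disjoint variable sets have disjoint subcircuits.

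The FPRAS of [2] first converts the circuit to a program $\mathcal P$ of logarithmic depth and then takes time $O(n^{15}|\mathcal P|^{14}\varepsilon^{-4}\log\delta^{-1})$. Our argument needs no depth reduction.

**Theorem 4.** *The number of models of a DNNF circuit with $m$ edges can be approximated, with the accuracy and confidence of Theorem 1, using $O(m^3\varepsilon^{-2}\log\delta^{-1})$ arithmetic operations on numbers of $O(m\log(m/\varepsilon))$ bits.*

*Proof.* For each node $u$ we define a function $F_u$, compute its sum $Z_u$, and provide a way to draw from $F_u/Z_u$ when $Z_u>0$. Let $s$ be a perfect square.

- At a literal, $F_u$ is the indicator of $M_u$, and $Z_u=2^{n-1}$.
- At $u=a\wedge b$, put $F_u=F_aF_b$, so that $Z_u=Z_aZ_b/2^n$. A draw takes its values on $X_a$ and $X_b$ from independent draws at $a$ and $b$, and its other values uniformly. Products are handled similarly in [10].
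- At a $\vee$-node, build $L_u$ and $F_u$ as before, with one change. The number $T$ of draws for an edge $(u,v)$ is $s+\sqrt s$ or $s-\sqrt s$, chosen by a fair coin. The weights remain $Z_v/s$.

Now $\mathbb E[T]=s$ and $\mathbb E[T(T-1)]=s^2$. So, given the past, a cell count has mean and variance $sp$, and the counts of different cells are uncorrelated. Thus (1) holds with equality.

**Expansion.** For $x\in M_q$, the *canonical tree* of $x$ starts at $q$ and follows the canonical edge at each $\vee$-node and both edges at each $\wedge$-node. Let $\mathcal A_q(x)$ be the family of sets of $\vee$-edges of this tree in which no two edges lie on a common root-to-leaf path. It includes the empty set. The tails of the edges in such a set have pairwise disjoint variable sets.

For any numbers $w_e$, the sums $W_q=\sum_{S\in\mathcal A_q(x)}\prod_{e\in S}w_e$ satisfy
$$W_{\text{literal}}=1,\qquad W_{a\wedge b}=W_aW_b,\qquad W_u=W_v+w_e\ \text{ for a canonical edge }e=(u,v). \tag{5}$$
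The values $F_u(x)$ obey the same recursion with $w_e=\Delta_e(x)$. Therefore
$$F_q(x)=\sum_{S\in\mathcal A_q(x)}\Delta_S(x),\qquad\text{where }\Delta_S(x)=\prod_{e\in S}\Delta_e(x).$$

**Orthogonality.** Give each $\vee$-edge its own independent random seed. Then $\Delta_e$ depends only on the seed of $e$ and the seeds below $e$. It has mean zero when all seeds except that of $e$ are fixed.

Let $S\in\mathcal A_q(x)$ and $S'\in\mathcal A_q(y)$ be different, and let $e$ be the last-processed edge of their symmetric difference. In $\Delta_S(x)\Delta_{S'}(y)$, only the factor for $e$ depends on the seed of $e$. Indeed, the other edges of the symmetric difference are processed earlier, and the edges of $S\cap S'$ have subcircuits disjoint from that of $e$. So this product has mean zero. Taking $S'=\emptyset$ shows that $\mathbb E[Z_q]=N_q$.

If $S=S'$, the factors for different edges are independent. Hence, for $x,y\in M_q$,
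$$\mathbb E[F_q(x)F_q(y)]=\sum_{S\in\mathcal A_q(x)\cap\mathcal A_q(y)}\ \prod_{(u,v)\in S}\frac{\mathbb E[F_v(x)Z_v]}{s\,c_u}\,\mathbf 1\{y\in[x]_u\}. \tag{6}$$

**Counting.** Fix $x$ and $S\in\mathcal A_q(x)$. Let $A$ be the set of $y\in M_q$ such that $S\in\mathcal A_q(y)$ and $y\in[x]_u$ for every $(u,v)\in S$.

As in Lemma 2, take $y\in A$ and, for each tail $u$, overwrite $X_u$ with a setting that satisfies $u$. The leaves of the canonical tree of $y$ that are not below these tails involve none of the changed variables. So the result lies in $M_q$. All the results are distinct, and $N_u\ge N_v$. Therefore
$$|A|\prod_{(u,v)\in S}\frac{N_v}{c_u}\le N_q .$$

Put $R_q=\mathbb E[F_q(x)Z_q]/N_q$. Summing (6) over $y$ now gives $R_q\le W_q$, where $W_q$ is formed with $w_{(u,v)}=R_v/s$. This holds at every node of the canonical tree of $x$. So at each of its $\vee$-nodes,
$$W_u=W_v+R_v/s\le(1+1/s)W_v .$$
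The tree has at most $m$ such nodes, so (5) gives $R_r\le(1+1/s)^m$. Summing over $x\in M_r$ yields $\mathbb E[Z_r^2]\le(1+1/s)^mN_r^2$.

**Cost.** Take $s=\lceil4\sqrt m/\varepsilon\rceil^2$, so that $\operatorname{Var}(Z_r)\le\varepsilon^2N_r^2/8$. A draw descends through $\wedge$-nodes until it meets literals or stored lists. It visits each node at most once and copies each variable at most once, so it takes $O(m)$ operations.

Every $Z_u$ is an integer multiple of $s^{-m}$. Since $T\le2s$ and there are at most $2^m$ ways to choose a tree below $u$, we also have $Z_u\le2^{n+2m}$. So all numbers have $O(m\log s)$ bits. The remaining steps are as in Section 5. ∎
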